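\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\td}[1]{\tilde{#1}}
\newcommand{\into}{\hookrightarrow}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bd}{\partial}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}{\mathfrak}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cok}{\operatorname{cok}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Tors}{\operatorname{Tors}}

\begin{document}

\title{Disk knots with prescribed boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
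\maketitle

\begin{abstract}
We complete the classification of PL locally-flat disk knots $D^{2n-1}\into D^{2n+1}$, $n\geq 2$, up to cobordism rel boundary. Friedman showed that the cobordism class of a Seifert matrix is a complete invariant. He also found the classes that occur with a given boundary knot $K$ when $n\geq 5$ and $K$ has no middle-dimensional $2$-torsion. We remove both restrictions. For $n\geq 3$ the only obstruction is the Witt class of the Farber-Levine pairing of $K$, and for $n=2$ the Rochlin invariant of $K$ is the only further one. We confirm Friedman's conjecture on this Witt class, and we determine up to isometry, for every $K$, the Blanchfield pairings of the simple disk knots that $K$ bounds. In addition, we show that every algebraically possible cobordism class occurs for disk knots $D^3\into D^5$, although there is a finite module satisfying Levine's duality conditions that is not the Alexander module of any $2$-knot.
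\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{disk knot} will be a proper locally-flat PL embedding $L:D^{2n-1}\into D^{2n+1}$. It is a slicing disk for its boundary sphere knot $K:S^{2n-2}\into S^{2n}$. Two disk knots with boundary $K$ are \emph{cobordant rel boundary} if they form the ends of a proper locally-flat embedding $D^{2n-1}\times I\into D^{2n+1}\times I$ whose sides trace out an ambient isotopy of $K$. We write $\mc D(K)$ for the set of equivalence classes. By a theorem of Kervaire \cite{Ke}, this set is never empty. For $n=1$ it is the classical knot concordance group, so we assume throughout that $n\geq 2$, and we put $\epsilon=(-1)^n$.

Building on Levine's work on sphere knots \cite{L69}, Friedman \cite{F} attached Seifert matrices to disk knots and proved that their cobordism classes distinguish the elements of $\mc D(K)$. To finish the classification, one must say which classes occur. Here the relevant invariant of $K$ is the Farber-Levine pairing \cite{Fa,L77} on the $\Z$-torsion submodule $T(K)$ of its $(n-1)$st Alexander module. Friedman proved that a class occurs if and only if it contains a matrix that induces this pairing, \emph{provided that $n\geq 5$ and $T(K)$ has no $2$-torsion} \cite[Thm.~4.12]{F}. These hypotheses come from his use of Kojima's classification of finite simple knots \cite{Koj}. He left the other cases open, and he conjectured that the Witt class of the induced pairing depends only on the cobordism class of the matrix. We settle these questions by an argument that needs no classification of boundary knots.

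To state the results, call a square integer matrix $\theta$ \emph{admissible} if $\lambda=\theta+\epsilon\theta^T$ has non-zero determinant and $\lambda^{-1}\theta$ is integral. This is equivalent to the necessary conditions on Seifert matrices in \cite[Thm.~4.9]{F}. Let $G_\epsilon$ be the group of cobordism classes of admissible matrices. An admissible matrix determines a finite module with pairing, $\bd\theta$, which is an explicit summand of $\cok(\lambda)$, and this gives a homomorphism $\bd:G_\epsilon\to W_\epsilon$ to the Witt group of such pairings (Section \ref{S: basics}). Let $w(K)\in W_\epsilon$ be the class of $T(K)$. When $n=2$, let $\sigma(\theta)$ be the signature of $\lambda$, and let $\mu(K)\in\Z/16$ be the Rochlin invariant of $K$. Our main result is the following:

\begin{theorem}[Theorem \ref{T: classify}]
For every knot $K:S^{2n-2}\into S^{2n}$, taking Seifert matrices gives a bijection from $\mc D(K)$ onto
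\begin{align*}
&\{\alpha\in G_\epsilon \mid \bd\alpha=w(K)\} &&\text{if } n\geq 3,\\
&\{\alpha\in G_{+1} \mid \bd\alpha=w(K),\ \sigma(\alpha)\equiv\mu(K) \bmod 16\} &&\text{if } n=2.
\end{align*}
\end{theorem}

The condition can be checked on any one matrix in the class, with no search through its cobordism class.

One may ask for more than a cobordism class. A disk knot is \emph{simple} if its exterior has the homotopy groups of a circle in dimensions $<n$. Friedman showed that the Blanchfield pairing of a simple disk knot determines $T(K)$ up to isometry \cite[Thm.~5.2]{F}. We prove the exact converse:

\begin{theorem}[Theorem \ref{T: blanchfield}]
Let $K:S^{2n-2}\into S^{2n}$ be any knot. Up to isometry, the Blanchfield pairings of the simple disk knots with boundary $K$ are exactly those of the admissible matrices $\theta$ such that $\bd\theta$ is isometric to $T(K)$ and, if $n=2$, $\sigma(\theta)\equiv\mu(K)\bmod 16$.
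\end{theorem}

\begin{corollary}[Corollary \ref{C: conjecture}]
Friedman's conjecture is true, and his realization criterion holds for all knots $K$ when $n\geq 3$.
\end{corollary}

If the boundary is allowed to vary, every element of $G_\epsilon$ occurs when $n\geq 3$ \cite[Thm.~4.9]{F}. We supply the remaining dimension:

\begin{theorem}[Theorem \ref{T: twist}]
Every element of $W_{+1}$ is $w(K)$ for some sum $K$ of twist-spun knots in $S^4$. Every element of $G_{+1}$ contains a Seifert matrix of a simple disk knot $D^3\into D^5$.
\end{theorem}

The construction of \cite{F} for $n\geq 3$ produces a boundary knot whose Alexander module is exactly $\bd\theta$. Our last result shows that no such construction exists for $n=2$. It bears on the case left open in Levine's characterization of knot modules \cite{L77}, namely the $\Z$-torsion in the first module.

\begin{theorem}[Theorem \ref{T: no knot}]
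The finite module $\F_2[t,t^{-1}]/(t^2+t+1)^3$ satisfies Levine's conditions: $t-1$ acts invertibly, and there is a nonsingular, symmetric, $t$-invariant pairing to $\Q/\Z$. However, it is not the first Alexander module of any knot $S^2\into S^4$.
\end{theorem}

Several of our tools are known. The algebra of the map $\bd$ is essentially Stoltzfus's localization sequence for isometric structures \cite{St}. The description of $T(K)$ by a Seifert surface goes back to Farber \cite[\S7]{Fa}. Proposition \ref{P: boundary} is an equivariant form of a standard argument about boundary linking forms \cite{AHV}. Twist-spun knots were already used to realize torsion in \cite{L77}.

The paper is arranged as follows. Section \ref{S: basics} contains the algebra of admissible matrices. In Section \ref{S: witt} we compute $\bd\theta$ for a disk knot from its boundary, and in Section \ref{S: realize} we deduce the classification. Section \ref{S: surgery} shows how to change a Blanchfield pairing by surgery while keeping the boundary fixed. Section \ref{S: four} treats knots in $S^4$. Numbered references to \cite{F} are to its arXiv version.

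\section{Lattice basics}\label{S: basics}

Let $\Lambda=\Z[t,t^{-1}]$, with involution $\bar t=t^{-1}$ and fraction field $Q$. We use two localizations of $\Lambda$. The first, $\Lambda_S$, inverts the set $S$ of all $f$ with $f(1)=\pm1$; its elements have integer values at $t=1$. The second is $\Lambda^\circ=\Lambda[(1-t)^{-1}]$. By unique factorization, $\Lambda_S\cap\Lambda^\circ=\Lambda$.

Setting $s=(1-t)^{-1}$ identifies $\Lambda^\circ$ with $\Z[s,s^{-1},(1-s)^{-1}]$. For a $\Z[s]$-module $A$, put $A^\circ=A\otimes_{\Z[s]}\Lambda^\circ$. This functor is exact and commutes with taking $\Z$-torsion. The kernel of $A\to A^\circ$ consists of the elements killed by a power of $s(1-s)$. There is an exact sequence
\begin{equation}\label{E: kappa}
0\to A\otimes_\Z\Lambda\xrightarrow{\ \kappa\ }A\otimes_\Z\Lambda\to A^\circ\to 0,\qquad \kappa=1-(1-t)s,
\end{equation}
where $\kappa$ is injective because an element of its kernel is divisible by every power of $1-t$.

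If $A$ is finite, Fitting's lemma gives $A=A_0\oplus A_1\oplus A^\circ$, with $s$ nilpotent on $A_0$ and $1-s$ nilpotent on $A_1$. Suppose that $A$ also has a nonsingular $\epsilon$-symmetric pairing to $\Q/\Z$ for which $s$ is adjoint to $1-s$. Then $A_0^\perp=A_0\oplus A^\circ$, the summand $A^\circ$ is orthogonal to $A_0\oplus A_1$, and $t=1-s^{-1}$ is an isometry of $A^\circ$.

\begin{definition}
A \emph{torsion form} is a finite $\Lambda^\circ$-module with a nonsingular, $\epsilon$-symmetric, $t$-invariant pairing to $\Q/\Z$. It is \emph{metabolic} if it has a submodule $N$ with $N=N^\perp$. The Witt group of torsion forms modulo metabolic ones is $W_\epsilon$.
\end{definition}

We recall the standard facts about this group \cite{St,QSS}; see also the recent account in \cite{Po}. A form is zero in $W_\epsilon$ only if it is metabolic. If $N\subset N^\perp$ is a submodule, then $N^\perp/N$ has the same class as the original form. Localization gives
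\begin{equation}\label{E: devissage}
W_\epsilon=\bigoplus_{\mf m}W_{\mf m},
\end{equation}
where $\mf m$ runs over the maximal ideals of $\Lambda$ with $\mf m=\bar{\mf m}$ and $t-1\notin\mf m$. If $\mf m=(p,t+1)$, then $p$ is odd, and $W_{\mf m}$ is the Witt group of $\F_p$ for $\epsilon=1$ and is zero for $\epsilon=-1$. For all other $\mf m$ we have $W_{\mf m}=\Z/2$, detected by the length at $\mf m$ modulo $2$.

\begin{definition}
A \emph{lattice} is a finitely generated free abelian group $P$ with a nondegenerate $\epsilon$-symmetric integral form $\lambda$ and an endomorphism $s$ such that $\lambda(sx,y)=\lambda(x,(1-s)y)$. It is \emph{unimodular} if $\det\lambda=\pm1$.
\end{definition}

The form $\theta(x,y)=\lambda(sx,y)$ satisfies $\theta+\epsilon\theta^T=\lambda$ and $\lambda^{-1}\theta=1-s$. So admissible matrices are the same thing as lattices with bases, and we use the two interchangeably.

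A matrix is null-cobordant if it vanishes on a rational subspace $Z$ of half the dimension. For a lattice this says that $Z=Z^\perp$ and $sZ\subset Z$. Two lattices $P,P'$ are cobordant if $P\oplus-P'$ is null-cobordant, and the cobordism classes form the group $G_\epsilon$ \cite[\S3]{F}. Note that the class of $P$ depends only on $P_\Q=P\otimes\Q$.

The dual $P^\#=\{x\in P_\Q\mid\lambda(x,P)\subset\Z\}$ is $s$-invariant, and $\lambda$ induces a nonsingular pairing to $\Q/\Z$ on the finite module $D(P)=P^\#/P$. We define the torsion form
$$\bd P=D(P)^\circ.$$
If $N\subset N^\perp$ is an $s$-invariant subgroup of $D(P)$, its preimage $P_N\subset P^\#$ is a lattice cobordant to $P$, and $D(P_N)=N^\perp/N$. Taking $N=D(P)_0$, for which $N^\circ=0$, we obtain a lattice $\hat P\supset P$ with
\begin{equation}\label{E: hat}
D(\hat P)=\bd P,\qquad \hat P^\circ=P^\circ.
\end{equation}

\begin{proposition}[cf.\ Stoltzfus \cite{St}]\label{P: kernel}
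The assignment $P\mapsto\bd P$ induces a homomorphism $\bd:G_\epsilon\to W_\epsilon$. Its kernel consists of the classes that contain a unimodular lattice.
\end{proposition}
\begin{proof}
The assignment respects sums and negatives. Suppose that $Z=Z^\perp$ is an $s$-invariant subspace of $P_\Q$, and put $P_1=P+(Z\cap P^\#)$. Since $(Z\cap P^\#)^\#=Z+P$, we have $P_1^\#=P^\#\cap(Z+P)=P_1$. Thus $P_1/P$ is its own annihilator in $D(P)$, and its localization shows that $\bd P$ is metabolic. So $\bd$ is well defined on $G_\epsilon$.

It clearly vanishes on unimodular lattices. Conversely, if $\bd[P]=0$, then $D(\hat P)=\bd P$ has a submodule $N=N^\perp$, and $\hat P_N$ is unimodular and cobordant to $P$.
\end{proof}

Finally, we describe the Blanchfield pairing of a lattice. Extend $\lambda$ to $P\otimes Q$, linearly in the first variable and conjugate linearly in the second, and put
\begin{equation}\label{E: B}
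B(u,v)=(t-1)\,\lambda(\kappa^{-1}u,v).
\end{equation}
The adjoint of $\kappa$ is $t^{-1}\kappa$, so $B$ is $(-\epsilon)$-hermitian. Since $\det\kappa\in S$, the form $B$ takes values in $\Lambda_S$ on $P\otimes\Lambda$. By \eqref{E: kappa} it induces a pairing
$$P^\circ\times P^\circ\to\Lambda_S/\Lambda\subset Q/\Lambda,$$
and from now on $P^\circ$ carries this pairing. An inclusion of lattices induces an isometric embedding.

The pairing is nondegenerate. Indeed, if $B(u,P\otimes\Lambda)\subset\Lambda$, then $(t-1)u\in\kappa(P^\#\otimes\Lambda)$. So $u$ vanishes in $(P^\#)^\circ$, which contains $P^\circ$.

\section{Seifert matrices determine Farber-Levine Witt classes}\label{S: witt}

Let $L$ be a disk knot with boundary $K$. We write $C$ and $X$ for the exteriors of $L$ and $K$, and $\td C$ and $\td X$ for their infinite cyclic covers. In positive degrees, the homology modules of these covers are finitely generated and are killed by elements of $S$ \cite[\S1]{L77}. Let $V$ be a Seifert surface for $L$, so that $\bd V=L\cup F$ with $F$ a Seifert surface for $K$. Since $n\geq2$, we may replace $\bd V$ by $F$ when using duality in degrees $n-1$ and $n$.

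Let $i_\pm$ be the two push-offs of $V$ into its complement, labeled so that the Seifert form is $\theta(x,y)=\lk(i_+x,y)$. By the Mayer-Vietoris sequence, $i_+-i_-$ is an isomorphism on reduced homology, and we put $s=(i_+-i_-)^{-1}i_+$. The same applies to $F\subset S^{2n}$ and to the pair $(V,F)$, with any coefficients. So $s$ acts on the exact sequence of the pair and commutes with Bocksteins.

Up to a fixed sign, $\lk((i_+-i_-)x,y)$ is the intersection number $x\cdot y$. Also $\lk(i_+x,y)=\lk(x,i_-y)$. It follows that $s$ is adjoint to $1-s$ for the intersection pairings of $V$ and $F$, with coefficients in $\Z$ or $\Z/m$. The same then holds for the linking form $b_F$ on $\Tors H_{n-1}(F)$.

We orient $V$ so that its intersection form is $\lambda=\theta+\epsilon\theta^T$, and we orient $F$ as part of its boundary. The \emph{Seifert lattice} $P$ of $V$ is $H_n(V)$ modulo the radical of $\lambda$. This is the group $\bar E$ of \cite[\S2]{F}, and $\theta$ is the Seifert matrix defined there.

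Cutting along $V$ gives the usual Mayer-Vietoris sequence for $\td C$. With the appropriate generator $t$, its map is $ti_+-i_-=(i_+-i_-)\kappa$. The same holds for $\td X$. So by \eqref{E: kappa}, the inclusions of lifts of $V$ and $F$ induce compatible isomorphisms
\begin{equation}\label{E: localize}
H_j(V)^\circ\cong H_j(\td C),\qquad H_j(F)^\circ\cong H_j(\td X)\qquad(j>0),
\end{equation}
and likewise with $\Z/m$ coefficients. In particular, $T(K)=(\Tors H_{n-1}(F))^\circ$ as a module.

Linking forms are subject to sign conventions. We fix the sign of $b_F$ so that \eqref{E: sign} below holds, and we fix the sign of the Farber-Levine pairing so that the next lemma holds. Both signs depend only on $n$.

\begin{lemma}[cf.\ Farber {\cite[\S7]{Fa}}]\label{L: FL}
The Farber-Levine pairing on $T(K)$ is the restriction of $b_F$ to the summand $(\Tors H_{n-1}(F))^\circ$.
\end{lemma}
\begin{proof}
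Let $z,w$ be cycles in $F$ that represent elements of this summand, and regard $F$ as lying in $\td X$. Let $m=|\Tors H_{n-1}(F)|$, and write $mz=\bd z'$ with $z'$ in $F$. Levine's chain-level definition (\cite{L77}, recalled in \cite[\S5]{F}) runs as follows. For a suitable $k>0$ there is a chain $z''$ in $\td X$ with $\bd z''\equiv(t^k-1)z'$ mod $m$, and then
$$[z,w]=\pm\frac{\zeta\cdot w}{m}\in\Q/\Z,\qquad \zeta=\sum_{j\in\Z}t^{jk}z''.$$

Here $\zeta$ is a locally finite mod $m$ cycle. Make it transverse to $F$, and let $\zeta_+$ be its part on the side of $F$ that contains $tF$. Then $y=\bd\zeta_+$ is a mod $m$ cycle in $F$, and $\zeta\cdot w=\pm\,y\cdot w$, the second intersection being taken in $F$.

The chain $\zeta_+$ differs by a finite chain from $\sum_{j\geq0}t^{jk}z''$, whose boundary is $-z'$ mod $m$. So $y+z'$ vanishes in $H_n(\td X;\Z/m)$. By \eqref{E: localize}, its class in $H_n(F;\Z/m)$ is killed by a power of $s(1-s)$. This operator is self-adjoint, and the class of $w$ is divisible by all of its powers. Hence $(y+z')\cdot w\equiv0$ mod $m$, and $[z,w]=\pm(z'\cdot w)/m=\pm b_F(z,w)$.
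\end{proof}

\begin{proposition}\label{P: boundary}
Let $P$ be a Seifert lattice of a disk knot $L$ with boundary $K$, and let $Z$ be the kernel of $T(K)\to H_{n-1}(\td C)$. Then $Z^\perp\subset Z$, and $\bd P$ is isometric to $Z/Z^\perp$. In particular $\bd[P]=w(K)$, and if $L$ is simple, then $\bd P$ is isometric to $T(K)$.
\end{proposition}
\begin{proof}
Consider the exact sequence of $\Z[s]$-modules
$$H_n(V)\xrightarrow{p_*}H_n(V,F)\xrightarrow{\bd_*}H_{n-1}(F)\xrightarrow{i_*}H_{n-1}(V).$$
Put $Z_F=\ker i_*\cap\Tors H_{n-1}(F)$ and $N=\bd_*\Tors H_n(V,F)\subset Z_F$. There is a nonsingular linking pairing $b_V$ between $\Tors H_n(V,F)$ and $\Tors H_{n-1}(V)$, and $b_F(\bd_*a,y)=\pm b_V(a,i_*y)$ for torsion classes $a$ and $y$. Therefore $N^\perp=Z_F$, and so $N=Z_F^\perp$.

Let $J=\bd_*^{-1}(Z_F)$. It consists of the classes that have a non-zero multiple in the image of $p_*$. Duality identifies $H_n(V,F)/\Tors$ with $\Hom(H_n(V),\Z)$, and it takes $J/\Tors$ to the functionals that vanish on the radical of $\lambda$. Thus $J/\Tors=P^\#$, with the image of $p_*$ corresponding to $P$. This identification is the inverse of $p_*$ over $\Q$, so it commutes with $s$. Consequently $\bd_*$ induces a $\Z[s]$-isomorphism
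$$D(P)=J/(\operatorname{im}p_*+\Tors)\cong Z_F/Z_F^\perp.$$

If $a,a'\in J$ and $ma=p_*u$, the usual formula for a boundary linking form gives
\begin{equation}\label{E: sign}
b_F(\bd_*a,\bd_*a')=\frac{u\cdot a'}{m}=\lambda(a,a')\bmod\Z.
\end{equation}
So the isomorphism is an isometry.

Now localize. By \eqref{E: localize} we have $Z_F^\circ=Z$. By Lemma \ref{L: FL}, $T(K)$ is an orthogonal summand of $\Tors H_{n-1}(F)$, so $(Z_F^\perp)^\circ=Z^\perp$. This proves that $\bd P\cong Z/Z^\perp$. If $L$ is simple, then $H_{n-1}(\td C)=0$ and $Z=T(K)$.
\end{proof}

\section{Realization with a fixed boundary knot}\label{S: realize}

We will use the following known results, all valid for $n\geq2$.

\begin{enumerate}
\item[(A)] All Seifert matrices of a disk knot are cobordant. Two disk knots with the same boundary are cobordant rel boundary if and only if their Seifert matrices are cobordant \cite[Prop.~3.13, Thm.~3.15]{F}.
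\item[(B)] Every knot $S^{2n-2}\into S^{2n}$ bounds a disk knot \cite{Ke}. Every disk knot is cobordant rel boundary to a simple one \cite[Thm.~3.20]{F}.
\item[(C)] Every unimodular lattice is cobordant to a Seifert lattice of a PL sphere knot $S^{2n-1}\into S^{2n+1}$, provided that its signature is divisible by $16$ when $n=2$ \cite{L69}.
\end{enumerate}

For $n=2$, close up a Seifert surface $F$ of $K$ with a $3$-ball and give it the spin structure coming from $S^4$. The \emph{Rochlin invariant} $\mu(K)$ is the signature modulo $16$ of any compact spin PL $4$-manifold that it bounds. This does not depend on $F$; see \cite{Ru} or \cite[Prop.~6]{Su}.

\begin{theorem}\label{T: classify}
For every knot $K:S^{2n-2}\into S^{2n}$, $n\geq 2$, taking Seifert matrices gives a bijection from $\mc D(K)$ onto the set of $\alpha\in G_\epsilon$ such that $\bd\alpha=w(K)$ and, if $n=2$, $\sigma(\alpha)\equiv\mu(K)\bmod16$.
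\end{theorem}
\begin{proof}
The map is well defined and injective by (A). The condition $\bd\alpha=w(K)$ is necessary by Proposition \ref{P: boundary}. If $n=2$, a Seifert surface $V\subset D^5$ has a spin structure that extends the one on $F$. So its signature, which is $\sigma(\alpha)$, reduces to $\mu(K)$.

Conversely, let $\alpha$ satisfy the conditions. By (B), $K$ bounds some disk knot $L_0$. Its class $\alpha_0$ satisfies the same conditions, so $\bd(\alpha-\alpha_0)=0$. By Proposition \ref{P: kernel}, $\alpha-\alpha_0$ contains a unimodular lattice, and if $n=2$ its signature is divisible by $16$. By (C), $\alpha-\alpha_0$ is the class of a sphere knot $\mc K$. The sum $L_0\#\mc K$, formed at an interior point, has boundary $K$ and class $\alpha$.
\end{proof}

\begin{corollary}
A knot $K$ bounds a disk knot with null-cobordant Seifert matrix if and only if $T(K)$ is metabolic and, when $n=2$, $\mu(K)=0$.
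\end{corollary}

\begin{remark}\label{R: poincare}
The condition on $\mu$ is needed. The $5$-twist-spun trefoil is fibered by the punctured Poincar\'e sphere \cite{Z}, so it has $T(K)=0$ and $\mu(K)=8$. In particular, the criterion of \cite[Thm.~4.12]{F} is false for $n=2$.
\end{remark}

\section{Changing Blanchfield pairings}\label{S: surgery}

For a disk knot $L$, let $\bar H(L)$ be the cokernel of $H_n(\td X)\to H_n(\td C)$ modulo its $\Z$-torsion, equipped with the Blanchfield pairing. We need two more facts from \cite{F}.

\begin{enumerate}
\item[(D)] If $P$ is a Seifert lattice of $L$, then $\bar H(L)$ is isometric to $P^\circ$. (The presentation matrix and the pairing matrix of \cite[Prop.~4.4 and the paragraph after it]{F} are the matrices of $\kappa$ and of \eqref{E: B}.)
\item[(E)] If $L$ is simple, the cokernel above has no $\Z$-torsion \cite[\S5]{F}.
\end{enumerate}

The goal of this section is the following theorem.

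\begin{theorem}\label{T: blanchfield}
Let $K:S^{2n-2}\into S^{2n}$, $n\geq2$, be any knot. Up to isometry, the pairings $\bar H(L)$ of the simple disk knots $L$ with boundary $K$ are exactly the pairings $P^\circ$ of the lattices $P$ such that $\bd P$ is isometric to $T(K)$ and, if $n=2$, $\sigma(P)\equiv\mu(K)\bmod16$.
\end{theorem}

We will start from a simple disk knot in the right cobordism class and correct its pairing by surgery on a link of $n$-spheres. The link is prescribed by the following data.

\begin{definition}
A \emph{surgery datum} is a finitely generated free $\Lambda$-module $M$ with a $(-\epsilon)$-hermitian form $B:M\times M\to\Lambda_S$ whose matrix at $t=1$ is unimodular and has even diagonal. Put $M^\#=\{v\in M\otimes Q\mid B(v,M)\subset\Lambda\}$, and define two pairings with values in $Q/\Lambda$:
$$H_-(M)=\left(\frac{M}{M\cap M^\#},\,B\right),\qquad H_+(M)=\left(\frac{M^\#}{M\cap M^\#},\,-B\right).$$
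\end{definition}

\begin{lemma}\label{L: datum}
If $P$ and $P'$ are cobordant lattices and $\bd P$ is isometric to $\bd P'$, then there is a surgery datum $M$ with $H_-(M)\cong P^\circ$ and $H_+(M)\cong P'^\circ$.
\end{lemma}
\begin{proof}
By \eqref{E: hat}, we may assume that $D(P)=\bd P$ and $D(P')=\bd P'$. The graph of an isometry between these is its own annihilator in $D(P\oplus-P')$. Its preimage is a unimodular, null-cobordant lattice $U\supset P\oplus-P'$, and both $U/P$ and $U/P'$ are $\Z$-torsion free.

Thus $U^\circ$ contains $P^\circ$ and $-P'^\circ$ as orthogonal submodules, their direct sum has finite index, and $U^\circ/P^\circ$ and $U^\circ/P'^\circ$ are $\Z$-torsion free. We claim that each is the full annihilator of the other. Suppose that $z\in U^\circ$ annihilates $P'^\circ$, and write $kz=h+h'$ with $0\neq k\in\Z$, $h\in P^\circ$, and $h'\in P'^\circ$. Then $h'=0$ by nondegeneracy, so $kz\in P^\circ$, and hence $z\in P^\circ$. The other case is the same.

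Next we present $U^\circ$ by a hermitian form, using a familiar rescaling (compare \cite{Ko}). Since $U$ is null-cobordant, we can write $U=U_1\oplus U_2$ as a group, with $U_1=U_1^\perp$ invariant under $s$. The form $\lambda$ pairs $U_1$ and $U_2$ nonsingularly. Give
$$R=(t-1)^{-1}(U_1\otimes\Lambda)\oplus(U_2\otimes\Lambda)$$
the form $B$ of \eqref{E: B}. It vanishes on the first summand, because $\kappa^{-1}$ preserves $U_1\otimes Q$. For $u_1\in U_1$ and $u_2\in U_2$ we have $B((t-1)^{-1}u_1,u_2)=\lambda(\kappa^{-1}u_1,u_2)$, whose value at $t=1$ is $\lambda(u_1,u_2)$. On the second summand, $B$ vanishes at $t=1$. So $R$ is a surgery datum whose form at $t=1$ is hyperbolic.

It follows that $\det B$ is a unit of $\Lambda_S$, so $R^\#\otimes\Lambda_S=R\otimes\Lambda_S$. On the other hand, $R\otimes\Lambda^\circ=U\otimes_\Z\Lambda^\circ$, and the dual of this module is $\kappa(U\otimes_\Z\Lambda^\circ)$ because $U$ is unimodular. Since $\Lambda_S\cap\Lambda^\circ=\Lambda$, we conclude that $R^\#\subset R$. The quotient is killed by an element of $S$, so $t-1$ acts invertibly on it, and
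$$R/R^\#=(R/R^\#)\otimes\Lambda^\circ=U^\circ.$$
The two pairings take values in $\Lambda_S/\Lambda$ and agree modulo $\Lambda^\circ$, so they are equal.

Let $M$ and $M'$ be the preimages of $P^\circ$ and $P'^\circ$ in $R$. Both contain $R^\#$, so their duals lie in $R$. The claim above then gives $M^\#=M'$ and $M'^\#=M$. As $\Lambda$ has global dimension $2$, the dual of a finitely generated module is projective, and it is therefore free by Seshadri's theorem. So $M$ is free.

Since $M\otimes\Lambda_S=R\otimes\Lambda_S$, the forms on $M$ and $R$ are isometric at $t=1$. Hence $M$ is a surgery datum. Finally, $M\cap M^\#=R^\#$, and this gives the two required isometries.
\end{proof}

\begin{lemma}\label{L: surgery}
Let $L$ be a simple disk knot, and let $M$ be a surgery datum with $H_-(M)\cong\bar H(L)$. Then there is a simple disk knot $L'$ with the same boundary knot such that $\bar H(L')\cong H_+(M)$.
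\end{lemma}
\begin{proof}
Let $z,z'$ be $n$-cycles in $\td C$ with disjoint images in $C$. Write $fz=\bd A$ with $f\in S$, and put $\lk_C(z,z')=(A\cdot z')/f\in\Lambda_S$, using the $\Lambda$-valued intersection number. This linking number is $(-\epsilon)$-hermitian. It reduces modulo $\Lambda$ to the Blanchfield pairing, and its value at $t=1$ is the ordinary linking number in $D^{2n+1}$.

\emph{Constructing the link.} Let $e_1,\dots,e_r$ be a basis of $M$, and lift their images in $\bar H(L)$ to $H_n(\td C)$. Since $\td C$ is $(n-1)$-connected, these lifts are represented by disjoint embedded spheres $\Sigma_i$ in the interior of $C$, with chosen lifts to $\td C$. Each sphere has codimension at least $3$ and so is unknotted in $D^{2n+1}$. Give it the standard framing of an unknot, and let $\ell_i$ be the corresponding push-off.

The matrix $\lk_C(\ell_i,\Sigma_j)-B(e_i,e_j)$ is $(-\epsilon)$-hermitian, its entries lie in $\Lambda$, and its diagonal is even at $t=1$. It is therefore a sum of matrices
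$$\pm(t^kE_{ij}-\epsilon t^{-k}E_{ji}),$$
where $E_{ij}$ is a matrix unit and $i=j$ is allowed. Pushing a small disk of $\Sigma_i$ along a suitable arc and through $\Sigma_j$ is a regular homotopy of framed spheres that changes the linking matrix by any prescribed one of these terms. (This is the construction in Wall's realization theorem \cite[Thm.~5.8]{W}.) So we may assume that
$$\lk_C(\ell_i,\Sigma_j)=B(e_i,e_j).$$

\emph{The new disk knot.} Remove open tubular neighborhoods of the $\Sigma_i$ from $C$ to get $C_0$. Complete the framed surgeries to get $C'$ from $C$ and $D'$ from $D^{2n+1}$. The manifold $D'$ is simply connected, and it is acyclic because the linking matrix at $t=1$ is unimodular. Its boundary is $S^{2n}$. By the PL Poincar\'e conjecture in dimensions $\geq5$, it becomes a PL sphere when a ball is attached, so it is a PL ball by Newman's theorem. By coning, there is a PL homeomorphism $D'\to D^{2n+1}$ that is the identity on the boundary.

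The image of $L\subset D'$ is a disk knot $L'$ with the same boundary as $L$ and with exterior $C'$. The inclusions of $C_0$ into $C$ and $C'$ induce isomorphisms on $\pi_i$ for $i<n$, so $L'$ is simple.

\emph{Its module.} Define a $\Lambda$-homomorphism $\psi:H_n(\td C_0)\to M\otimes Q$ by
$$B(\psi z,e_j)=\lk_C(z,\Sigma_j)\quad\text{for all } j.$$
Let $\ell:M\to H_n(\td C_0)$ send $e_i$ to $\ell_i$. Then $\psi\ell$ is the identity of $M$. The kernel of the surjection $H_n(\td C_0)\to H_n(\td C)$ is spanned by the meridians of the $\Sigma_i$, and $\psi$ maps this span isomorphically onto $M^\#$. The image $I$ of $H_n(\td X)$ in $H_n(\td C_0)$ is $\Lambda$-torsion, so $\psi(I)=0$.

By (E) and the surjectivity of $M\to\bar H(L)$, the module $H_n(\td C_0)$ is spanned by $\ell(M)$, the meridians, and $I$. So the image of $\psi$ is $M+M^\#$.

Suppose that $\psi(\ell(u)+c)=0$, with $c$ in the span of the meridians. Then $u\in M\cap M^\#$, so $u$ maps to $0$ in $\bar H(L)$. Hence $\ell(u)+c$ is congruent modulo $I$ to a combination of meridians. That combination is killed by $\psi$ and so is zero. Thus $\ker\psi=I$, and
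$$H_n(\td C_0)/I\cong M+M^\#.$$
Passing to $\td C'$ kills exactly $\ell(M)$. Using (E) for $L'$, we find that
$$\bar H(L')\cong(M+M^\#)/M\cong M^\#/(M\cap M^\#).$$

\emph{Its pairing.} Let $z,z'$ be combinations of meridians, chosen to bound disjoint families of small disks in $C$, so that $\lk_C(z,z')=0$. Because $\ker\psi$ is $\Lambda$-torsion, there is an $f\neq0$ such that $u=f\psi(z)$ lies in $M$ and $fz-\ell(u)=\bd A$ for a chain $A$ in $\td C_0$. Computing in $\td C$, we get
$$A\cdot z'=f\lk_C(z,z')-\lk_C(\ell(u),z')=-B(u,\psi z').$$
In $\td C'$, the cycle $\ell(u)$ bounds a chain in the newly attached pieces, and this chain misses $z'$. Therefore
$$\lk_{C'}(z,z')=\frac{A\cdot z'}{f}=-B(\psi z,\psi z').$$
So $\bar H(L')$ is isometric to $H_+(M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T: blanchfield}]
If $L$ is simple, its Seifert lattice satisfies the stated conditions by Proposition \ref{P: boundary} and Theorem \ref{T: classify}, and it gives $\bar H(L)$ by (D).

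Conversely, let $P'$ satisfy the conditions. By Theorem \ref{T: classify}, (A), and (B), there is a simple disk knot $L$ with boundary $K$ whose Seifert lattice $P$ is cobordant to $P'$. Proposition \ref{P: boundary} gives $\bd P\cong T(K)\cong\bd P'$. Lemma \ref{L: datum} now provides a surgery datum $M$ with $H_-(M)\cong P^\circ\cong\bar H(L)$. Lemma \ref{L: surgery} then produces a simple disk knot $L'$ with boundary $K$ and $\bar H(L')\cong H_+(M)\cong P'^\circ$.
\end{proof}

If $t+1$ acts invertibly on $T(K)$, a theorem of Politarczyk \cite[Thm.~1.1.1]{Po} says that its torsion form is determined by the module. In that case it suffices in Theorem \ref{T: blanchfield} to compare $\bd P$ and $T(K)$ as modules.

We can now return to the questions raised in \cite{F}. There, the Farber-Levine pairing \emph{induced} by a matrix is constructed algebraically from the Blanchfield pairing $P^\circ$. It is shown to be the pairing of the boundary of any simple disk knot with $\bar H(L)\cong P^\circ$ \cite[Thm.~5.2]{F}.

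\begin{corollary}\label{C: conjecture}
With our sign convention, the pairing induced by an admissible matrix $\theta$ is $\bd\theta$. Consequently:
\begin{enumerate}
\item Its class in $W_\epsilon$ depends only on the cobordism class of $\theta$, as conjectured in \cite[\S4]{F}.\footnote{The symmetry sign is printed in the conjecture as $(-1)^{n+1}$. The pairing on $T(K)$ is $(-1)^n$-symmetric, and we read the conjecture accordingly.}
\item For $n\geq3$ and arbitrary $K$, a cobordism class is realized by a disk knot with boundary $K$ if and only if it contains an admissible matrix that induces the Farber-Levine pairing of $K$.
\end{enumerate}
\end{corollary}
\begin{proof}
The algebraic construction depends only on the parity of $n$, so to identify it we may take $n$ large. Then every torsion form, and in particular $\bd\theta$, is $T(K)$ for some knot $K$ \cite{L77}. By Theorem \ref{T: blanchfield}, this $K$ bounds a simple disk knot with the Blanchfield pairing of $\theta$. So the induced pairing is $T(K)\cong\bd\theta$.

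Statement 1 now follows from Proposition \ref{P: kernel}. In statement 2, sufficiency follows from Theorem \ref{T: classify}. Necessity follows by applying Proposition \ref{P: boundary} to a simple disk knot in the class.
\end{proof}

\section{Boundary knots in the four-sphere}\label{S: four}

In this section $n=2$. We use Zeeman's theorem \cite{Z}: for $d\geq1$, the $d$-twist spin $\tau^dk$ of a classical knot $k$ is fibered, its fiber is the punctured $d$-fold branched cover of $k$, and its monodromy is a generating deck transformation. So its first Alexander module is $A(k)/(t^d-1)A(k)$, where $A(k)$ is the Alexander module of $k$. Both $w$ and $\mu$ are additive under knot sum, as one sees by taking boundary connected sums of Seifert surfaces.

\subsection{Realizing Witt classes}

\begin{theorem}\label{T: twist}
Every element of $W_{+1}$ is $w(K)$ for some sum $K$ of twist-spun knots. Every element of $G_{+1}$ contains a Seifert matrix of a simple disk knot $D^3\into D^5$.
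\end{theorem}
\begin{proof}
The group $W_{+1}$ is a torsion group by \eqref{E: devissage}, so the classes of sums of twist-spun knots form a subgroup $W'$. For $\mf m$ as in \eqref{E: devissage}, let $d(\mf m)\geq2$ be the order of $t$ in the finite field $\Lambda/\mf m$. We show that $W_{\mf m}\subset W'$ by induction on $d=d(\mf m)$.

If $d=2$, then $\mf m=(p,t+1)$ with $p$ odd. The $2$-twist spins of the $2$-bridge knots of determinant $p$ have the punctured lens spaces $L(p,q)$ as fibers, and $t$ acts as $-1$. By Lemma \ref{L: FL}, they realize all nonsingular forms of rank one over $\F_p$. These generate $W_{\mf m}$.

Now let $d\geq3$. Let $\xi$ be a primitive $d$th root of unity, and put $\mc O=\Z[\xi]$ and $\mc O^+=\Z[\xi+\xi^{-1}]$. The maximal ideals $\mf m'$ with $d(\mf m')=d$ correspond to the primes of $\mc O$ that do not divide $d$. The self-conjugate ones correspond to those primes of $\mc O^+$ not dividing $d$ that remain prime in $\mc O$. Let $\mf p\subset\mc O^+$ correspond to $\mf m$.

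The element $c=2-\xi-\xi^{-1}$ divides $d^2$, so it is prime to $\mf p$. The ray class field of $\Q(\xi+\xi^{-1})$ for the modulus $(c)$, with no infinite places, is totally real. It is therefore linearly disjoint from the totally imaginary quadratic extension $\Q(\xi)$. By Chebotarev's theorem, the ray class of $\mf p^{-1}$ contains a prime $\mf q$ that does not divide $d$ and that splits in $\mc O$. So $\mf p\mf q$ is generated by $1+c\,g(\xi+\xi^{-1})$ for some integer polynomial $g$. Put
$$\Delta(t)=1+(2-t-t^{-1})\,g(t+t^{-1}).$$
Then $\Delta=\bar\Delta$ and $\Delta(1)=1$, so $\Delta$ is the Alexander polynomial of a classical knot $k$ \cite{Se}.

The Alexander module of $\tau^dk$ is killed by $t^d-1$, so it is supported at ideals $\mf m'$ for which $d(\mf m')$ divides $d$. If $d(\mf m')=d$, the localization of $\Lambda/(t^d-1)$ at $\mf m'$ is the discrete valuation ring $\mc O_{\mf m'}$. Since $A(k)$ has a square presentation matrix with determinant $\Delta$, the localized Alexander module is finite, and its length is the valuation of $\Delta(\xi)$. Being finite, it equals the localization of $T(\tau^dk)$.

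The length is $1$ at $\mf m$. It is $0$ at all other self-conjugate $\mf m'$ with $d(\mf m')=d$, because $\mf q$ splits. Hence $w(\tau^dk)$ is the generator of $W_{\mf m}$ plus terms in summands with $d(\mf m')<d$. By induction, $W_{\mf m}\subset W'$. This proves the first statement.

Given $\alpha\in G_{+1}$, choose $K$ with $w(K)=\bd\alpha$, and let $\alpha_0$ be the class of a disk knot with boundary $K$. By Proposition \ref{P: kernel}, $\alpha-\alpha_0$ contains a unimodular lattice. Its form $\lambda=\theta+\theta^T$ is even, so its signature is divisible by $8$. Thus $\sigma(\alpha)\equiv\mu(K)$ mod $8$. If this congruence fails modulo $16$, add the knot of Remark \ref{R: poincare} to $K$. This changes $\mu$ by $8$ and leaves $w$ unchanged. Theorem \ref{T: classify} and (B) now give the required simple disk knot.
\end{proof}

\subsection{A module that does not occur}

\begin{theorem}\label{T: no knot}
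The module $T=\F_2[t,t^{-1}]/(t^2+t+1)^3$ carries a symmetric torsion form, but it is not isomorphic to $H_1(\td X)$ for any knot $S^2\into S^4$.
\end{theorem}
\begin{proof}
The relation $(t+1+t^{-1})^3$ is self-conjugate and is non-zero at $t=1$. So $T$ has an involution, and $t-1$ acts invertibly. The elements $t^{-2},\dots,t^3$ form a basis. Let $\chi:T\to\F_2$ take the coefficient of $t^3$ in this basis. The relation shows that $\chi(t^{-3})=1$, so $\chi(\bar x)=\chi(x)$ for all $x$. Hence $\frac12\chi(x\bar y)\in\Q/\Z$ is a symmetric $t$-invariant pairing. It is nonsingular, since multiplying a non-zero $x$ by a suitable power of $t$ moves its top term to $t^3$.

Suppose that $H_1(\td X)\cong T$ for some knot. Let $Y$ be the infinite cyclic cover of the closed $4$-manifold $X\cup(S^1\times D^3)$ obtained by surgery on the knot, so that $H_1(Y)\cong T$. The mod $2$ homology of $Y$ is finite dimensional. By Milnor's duality theorem \cite{Mi}, $H^3(Y;\F_2)=\F_2$, and the cup product pairs $H^1(Y;\F_2)$ and $H^2(Y;\F_2)$ nonsingularly. The triple cup product is then a symmetric $t$-invariant trilinear form $u$ on
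$$E=H^1(Y;\F_2)=\Hom(T,\F_2).$$

Since $2T=0$, no non-zero $x\in E$ lifts to a homomorphism $T\to\Z/4$. So $x\cup x=Sq^1x\neq0$, and by duality the additive map $x\mapsto u(x,x,\cdot)$ is injective. Extend scalars to $\F_4=\F_2(\omega)$. The map $x\mapsto u(x,x,\cdot)$ on $E\otimes\F_4$ is the Frobenius-semilinear extension of the previous one, so it is still injective. We will find a non-zero element in its kernel.

The space $E\otimes\F_4$ is the sum of two Jordan blocks $E_\omega$ and $E_{\omega^2}$ for $t$, each of size $3$. Since $\omega^3=1$, the operator $g=\omega^{-1}t$ also preserves $u$. Choose a basis of $E_\omega$ with
$$ge_1=e_1,\qquad ge_2=e_2+e_1,\qquad ge_3=e_3+e_2,$$
and put $u_{ijk}=u(e_i,e_j,e_k)$. The functional $u(e_1,e_1,\cdot)$ is $g$-invariant, so it vanishes on the image of $g-1$. This image contains $E_{\omega^2}$, $e_1$, and $e_2$. In particular $u_{111}=u_{112}=0$. The invariance of $u_{222}$ and of $u_{123}$ gives, respectively,
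$$u_{122}+u_{112}+u_{111}=0,\qquad u_{122}+u_{113}+u_{112}=0.$$
Thus $u_{113}=0$ as well. So $u(e_1,e_1,\cdot)=0$, a contradiction.
\end{proof}

Two finer questions remain open here. First, Theorem \ref{T: no knot} does not exclude a $2$-knot with $T(K)\cong T$ and a larger Alexander module, and we do not know whether every symmetric torsion form is isometric to $T(K)$ for some $2$-knot. Second, for disk knots that are not simple, Proposition \ref{P: boundary} restricts $\bd P$ to the subquotients $Z/Z^\perp$ of $T(K)$, but we have not determined which submodules $Z$ occur. Neither question affects the classification up to cobordism rel boundary.

\end{document}
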